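\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Scattering Rigidity for Unions of Convex Bodies in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noakes and Stoyanov studied the recovery, from travelling times, of a finite disjoint union of strictly convex planar domains with $C^3$ boundaries. We prove uniqueness without strict convexity, for $C^2$ boundaries, and more generally for piecewise $C^2$ boundaries in which no straight side ends at a corner. The times are not needed: the obstacle is determined by the map that sends each incoming line to the outgoing one. There is no condition on the relative position of the domains.
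\end{abstract}

\section{Introduction}

A compact convex subset of $\R^2$ with non-empty interior will be called a \emph{body} if its boundary is $C^2$ away from finitely many \emph{exceptional} points. The curvature may vanish, and it may be unbounded near the exceptional points. A \emph{corner} is a boundary point with more than one supporting line. All obstacles in this paper have the form
\begin{equation}\label{eq:K}
K=K_1\cup\dots\cup K_{k_0},
\end{equation}
where the $K_i$ are disjoint bodies. A \emph{regular ray} is a billiard trajectory outside $K$ that comes from infinity, returns to infinity, and meets $K$ only transversally and at non-exceptional points.

Fix a circle $S_0$ enclosing the obstacles. For $x,y\in S_0$, let $\mathcal T_K(x,y)$ be the set of lengths, inside $S_0$, of the regular rays that enter at $x$ and leave at $y$. As in \cite{NS2}, obstacles $K$ and $L$ have \emph{almost the same travelling times} if $\mathcal T_K(x,y)=\mathcal T_L(x,y)$ for almost all $(x,y)$. A ray with incoming direction $v_-$, outgoing direction $v_+$ and reflection points $z_1,\dots,z_n$ has \emph{sojourn time}
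\[
\la z_1,v_-\ra+\sum_{i=1}^{n-1}|z_{i+1}-z_i|-\la z_n,v_+\ra .
\]
The obstacles have \emph{almost the same scattering length spectrum} if their sets of sojourn times agree for almost all $(v_-,v_+)$.

The inverse problems for these data were studied in \cite{St1,NS2,St2}. In dimension at least three, Noakes and Stoyanov \cite{NS1} proved that either kind of data distinguishes finite disjoint unions of strictly convex domains with $C^3$ boundaries. In the plane the trapped rays disconnect the set of incoming rays, and that proof breaks down. The planar statement is the main theorem of \cite{NS3}. The argument there takes the $K$- and $L$-trajectories through one interior vector to have the same incoming ray, a step we have not been able to justify directly. The later paper of Gurfinkel, Noakes and Stoyanov \cite{GNS2} describes the planar problem as open. Uniqueness is known when no line meets three of the domains \cite{GNS1}; see \cite{NS4} for a reconstruction. N` result of \cite{NS3} is used below.

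We impose the following condition on one of the two obstacles only:
\begin{equation}\tag{A}
\text{no straight segment contained in $\partial K$ ends at a corner.}
\end{equation}
It holds if $\partial K$ is $C^1$, and also if $\partial K$ contains no segments. Thus it allows all convex domains with $C^2$ boundaries, as well as stadiums, rounded polygons and lenses.

\begin{theorem}\label{thm:times}
Let $K$ and $L$ be obstacles of the form \eqref{eq:K}, and let $K$ satisfy {\rm(A)}. If $K$ and $L$ have almost the same travelling times, then $K=L$. If neither boundary contains a segment, then almost the same scattering length spectrum also implies $K=L$.
\end{theorem}

In fact lengths play no part in the conclusion.

\begin{definition}
The \emph{scattering map} $S_K$ sends the incoming oriented line of a regular ray to its outgoing oriented line. Obstacles $K$ and $L$ have \emph{the same scattering map} if $S_K=S_L$ almost everywhere.
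\end{definition}

By Proposition \ref{prop:data}, Theorem \ref{thm:times} follows from our main result.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be obstacles of the form \eqref{eq:K}, and let $K$ satisfy {\rm(A)}. If $K$ and $L$ have the same scattering map, then $K=L$.
\end{theorem}

In \cite{NS3} travelling times are recorded as a function of the entry vector. They are used only to obtain a conjugacy of the billiard flows which is the identity outside $S_0$. Such a conjugacy gives $S_K=S_L$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.3]{NS3}, from which the main theorem of that paper is deduced.

The proof is by unique continuation. Two systems of mirrors that act identically on an open set of lines are, at generic points, analytic except for congruent pairs that cancel. This forces the boundary of the region where $K$ and $L$ scatter alike to consist of converging wave fronts. By time reversal it also consists of diverging ones, so it can survive only among trajectories that are trapped or singular in both directions. These are too few to stop the continuation.

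A reduction to analytic mirrors was used for Ivrii's conjecture by Glutsyuk and Kudryashov \cite{GK}. Ours uses the Vandermonde argument of web geometry \cite{BB} and the averaging method for functional equations \cite{J}. The treatment of trapped trajectories adapts the local ergodic theorem of Sinai and Chernov \cite{SC}, whose planar form without the Ansatz is due to Chernov and Sim\'anyi \cite{CS}. We prove a topological version that needs no absolute continuity.

We do not settle the problem for convex sets with no regularity at all, or for non-convex $L$. Condition (A) is needed only in Lemma \ref{lem:flat}.

Sect.~2 contains basic facts and states the two main propositions. Theorem \ref{thm:main} is deduced from them in Sect.~3. They are proved in Sect.~4 and in the Appendix.

\section{Preliminaries}

Let $d_0>0$ be a lower bound for the distances between the bodies of $K$, and let $D$ be the diameter of $K$. A non-exceptional point of $\partial K$ is \emph{curved} if its curvature $\kappa$ is positive. A \emph{continuum} is a compact connected set with more than one point.

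An oriented line with direction $v=(\cos\alpha,\sin\alpha)$ has coordinates $(\alpha,p)$, where $p=\la z,(-\sin\alpha,\cos\alpha)\ra$ for $z$ on the line. Transversal reflection in a $C^2$ arc is a local $C^1$ diffeomorphism of the space of lines. It preserves the area form $d\alpha\wedge dp=d\la v,dz\ra$. Let $\cS$ be the set of lines that support a body or contain an exceptional point. This is a finite union of Lipschitz graphs $p=h(\alpha)$.

A \emph{leg} of a trajectory runs from its initial point to the next point of $K$, or to infinity. It is \emph{regular} if it is infinite or ends transversally at a non-exceptional point. Let $R_n$ be the set of unit vectors whose first $n$ legs (all legs, if there are fewer) are regular. Let $R^+$ be the set of those with finitely many legs, all regular. For $\sigma\in R^+$ let $e^+(\sigma)$ be the outgoing line. The past of $\sigma$ similarly defines $R^-$ and the incoming line $e^-$. Subscripts $K,L$ indicate the obstacle.

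A variation of a regular trajectory is described by its normal displacement $J(t)$, with the sign reversed at each reflection; see \cite[Ch.~3]{CM}. On a leg,
\[
\pm J=\delta p+\la z,v\ra\,\delta\alpha,\qquad \pm J'=\delta\alpha .
\]
At a reflection with angle of incidence $\varphi$, the field $J$ is continuous and $J'$ increases by $2\kappa J/\cos\varphi$. Consequently:
\begin{equation}\label{eq:J}
\text{if $J\ge0$ and $J'\ge0$ at some time, then both are non-decreasing afterwards.}
\end{equation}
In particular a non-zero field vanishes at most once.

A \emph{section} consists of the unit vectors based on an open segment outside $K$ and pointing to one side of it. It has coordinates $(y,\theta)$, position and angle with the normal, such that $J(0)=\cos\theta\,\delta y$ and $J'(0)=\delta\theta$. A subset is \emph{horizontal} if $\theta$ is constant on it. An arc is \emph{converging} if it is the graph of a strictly decreasing function $\theta(y)$, and \emph{diverging} if the function is strictly increasing. Time reversal exchanges these two notions.

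\begin{proposition}\label{prop:basic}
{\rm(a)} The sets $R^+$ and $R^-$ are open and differ by a null set. The domain and range of $S_K$ are open and have full measure.

{\rm(b)} If a non-empty subset $E$ of a section is disjoint from $R_n$, then some non-empty relatively open subset of $E$ lies in a converging arc.
\end{proposition}

\begin{proof}
(a) Openness is clear. Since $\cS$ is null, almost every trajectory has only regular legs. The billiard map $T$, from one reflection to the next, is injective and preserves a finite measure. The set $\Gamma$ of reflections with infinitely many successors satisfies $T\Gamma\subset\Gamma$, so $T\Gamma=\Gamma$ up to a null set. Thus almost every trajectory has finitely many reflections in both directions or in neither.

(b) Take the largest $j<n$ for which $E$ meets $R_j$. On $E\cap R_j$ the line of leg $j+1$ lies in $\cS$, with its point of contact ahead. On a smaller relatively open set it lies in one graph $p=h(\alpha)$. The field $J$ tangent to this graph vanishes at the point of contact. By \eqref{eq:J} in reversed time, the graph pulls back to a converging arc.
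\end{proof}

\begin{proposition}\label{prop:data}
Under either hypothesis of Theorem \ref{thm:times}, the obstacles have the same scattering map.
\end{proposition}

\begin{proof}
By \eqref{eq:J}, the entry and exit points $(x,y)$ are local coordinates on the set of regular rays crossing $S_0$. The length is locally a $C^1$ function $\tau(x,y)$. Its differential $\la v_+,dy\ra-\la v_-,dx\ra$ determines the incoming and outgoing lines. The rays of $L$ give countably many such functions $\tau_i$. A function $\tau$ belonging to $K$ equals some $\tau_i$ at almost every point, and $d\tau=d\tau_i$ almost everywhere on $\{\tau=\tau_i\}$. Hence $S_K=S_L$ almost everywhere.

The angles $(\alpha_-,\alpha_+)$ of $(v_-,v_+)$ are local coordinates near a ray that reflects at a curved point. The other regular rays give a null set of angles, by Sard's theorem. The sojourn time has differential $p_-d\alpha_--p_+d\alpha_+$. So the same argument shows that $S_K=S_L$ for almost all rays with a curved reflection in $K$ or in $L$. If there are no segments, these rays are dense among those that reflect at all, and continuity completes the proof.
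\end{proof}

For smooth obstacles it makes no difference whether tangent rays are included in the data. Such a ray is determined by a line in $\cS$ and its sequence of transversal reflections, so these rays affect only countably many Lipschitz curves of pairs $(x,y)$ or $(v_-,v_+)$.

The next two propositions are proved in Sect.~4 and in the Appendix, respectively.

\begin{proposition}\label{prop:trap}
Let $K$ satisfy {\rm(A)}. In every section:

{\rm(a)} each diverging arc meets $R^+$, and each converging arc meets $R^-$;

{\rm(b)} each non-horizontal continuum meets $R^+\cup R^-$.
\end{proposition}

\begin{proposition}\label{prop:uc}
Let $V\subset R_K^+\cap R_L^+$ be an open subset of a section, and let $O$ be the interior of $\{\sigma\in V:e_K^+(\sigma)=e_L^+(\sigma)\}$. If $V\cap\partial O$ is non-empty, then it has a non-empty relatively open subset in which every continuum is a converging arc.
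\end{proposition}

We also need a topological lemma.

\begin{lemma}\label{lem:top}
Let $G\subset\R^2$ be open and connected. Let $\cU\subset G\times\mathbb S^1$ be the interior of the closure of a set invariant under straight motion within $G$, and let $F$ be its boundary.

{\rm(a)} In any section in $G$, every non-empty relatively open subset of $F$ contains a continuum.

{\rm(b)} If all such continua are horizontal, and $\cU$ contains vectors of every direction, then $\cU=G\times\mathbb S^1$.
\end{lemma}

\begin{proof}
A closed set separating two opposite sides of a rectangle contains a continuum joining the other two sides. Each point of $F$ is a limit of points of $\cU$ and of points outside $\overline{\cU}$. A thin rectangle between two such points gives (a).

In (b), the same fact shows that no horizontal segment meets both $\cU$ and the complement of $\overline{\cU}$. The union of the horizontal segments meeting $\cU$ is open and lies in $\overline{\cU}$, hence in $\cU$. So the condition $(z,v)\in\cU$ is locally independent of $z$.
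\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be the unbounded component of $\R^2\setminus(K\cup L)$. Let $\cA^\pm\subset G\times\mathbb S^1$ be the interior of
\[
\{\sigma\in R_K^\pm\cap R_L^\pm:\ e_K^\pm(\sigma)=e_L^\pm(\sigma)\}.
\]
The maps $S_K^{-1}$ and $S_L^{-1}$ are defined and equal on an open dense set of lines. If $\sigma\in\cA^+$ has its outgoing line in this set, then $\sigma\in\cA^-$. The same holds with time reversed, so $\cA^+$ and $\cA^-$ have the same closure. Let $\cU$ be the interior of this closure and put $F=\partial\cU$. Fix a section in $G$.

\medskip\noindent\textbf{Claim.}
\emph{Every non-empty relatively open subset $E$ of $F\cap R_K^+$ has a non-empty relatively open subset in which all continua are converging arcs.}
\medskip

Shrink $E$ so that $De_K^+$ is bounded near $E$. At points of $\cA^+$ we have $De_L^+=De_K^+$. Along the $L$-trajectory of such a point, the field with $J(0)=0$, $J'(0)=1$ satisfies $J(t)\ge t$. Its value at the last reflection is bounded in terms of $De_L^+$. Hence the $L$-trajectories of the points of $\cA^+$ near $E$ have at most $m$ reflections, for some $m$.

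If no point of $E$ lies in the set $R_{m+1}$ for $L$, the claim follows from Proposition \ref{prop:basic}(b). Otherwise such a point, being a limit of points of $\cA^+$, has at most $m$ reflections and belongs to $R_L^+$. Near it $\cU=\cA^+$, and Proposition \ref{prop:uc} proves the claim.

Suppose now that $F$ meets $R_K^+$, and let $E'$ be a set given by the claim. By Lemma \ref{lem:top}(a) it contains a converging arc. This arc meets $R_K^-$ by Proposition \ref{prop:trap}(a). The claim with time reversed then gives a non-empty relatively open $E''\subset E'$ in which all continua are diverging arcs. But $E''$ contains a continuum, and this is converging. The contradiction shows that $F$ misses $R_K^+$. Likewise it misses $R_K^-$.

By Proposition \ref{prop:trap}(b), all continua in $F$ within a section are horizontal. The set $\cU$ contains all distant vectors pointing away from the obstacles. Lemma \ref{lem:top}(b) therefore shows that $\cA^+$ is dense in $G\times\mathbb S^1$.

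Assume that $\partial G$ has a point outside $L$. Then $\partial G$ contains an arc of $\partial K$ disjoint from $L$. For an open set of $K$-reflections on this arc, the vectors just before and just after the reflection both lie in $\cA^+$. They have the same outgoing line for $K$, hence also for $L$. So a single $L$-trajectory passes through the reflection point twice, in different directions. Keeping the point fixed and varying the direction gives a non-zero field $J$ with two zeros, contrary to \eqref{eq:J}.

Thus $\partial G\subset L$, and in the same way $\partial G\subset K$. The complements of $K$ and $L$ are connected, so both are equal to $G$. Hence $K=L$. \qed

\section{On the set of trapped points}

This section proves Proposition \ref{prop:trap}. We begin with trajectories that avoid the curved points.

\begin{lemma}\label{lem:flat}
Let $C$ be a non-horizontal continuum in a section, containing no converging arc. Then some point of $C$ lies in $R^+$ or reaches a curved point along regular legs.
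\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{prop:basic}(b), each $R_n$ is dense in every subcontinuum of $C$.

Given an interval of directions, write $B\prec B'$ if a line with one of these directions meets the body $B$ and later the body $B'$. For a single direction this relation has no cycles \cite{GY}. Indeed, the projections of the bodies along that direction are intervals. So a shortest cycle has at most three members, and then one line meets them all, which is impossible. By compactness there are no cycles for any sufficiently short interval. Pass to a non-horizontal subcontinuum whose directions lie in so short an interval.

We follow the lines of $C$ by unfolding. At each stage we have a subcontinuum $C'$, regarded as a set of half-lines. Some of them enter the interior of a body, for otherwise $C'$ would meet $R^+$. Let $B$ be minimal for $\prec$ among the bodies entered. Let $H\subset C'$ be the relatively open set of half-lines entering its interior. By density of the regular trajectories, no entry point is curved.

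The entry points of a component $H_0$ of $H$ form a connected set. This is not a single point, since lines through a point ahead form a converging arc. An arc with no curved points is polygonal, and by (A) it is a segment. There are two cases.

(i) $H=C'$. Then all the half-lines reflect in one segment. We unfold this reflection and continue.

(ii) $H\ne C'$. Then the closure of each component $H_0$ meets $C'\setminus H$. A line in the intersection supports $B$ at a point of the corresponding closed segment. By (A) it is the line of that segment, so the intersection is a single point. It follows that $C'\setminus H$ is connected. Here we use the fact that, for disjoint non-empty closed subsets $A,A'$ of a continuum, some component of the complement of $A\cup A'$ has closure meeting both \cite[\S48]{Ku}. Note also that each line of $H$ meets a line of $C'\setminus H$ at its entry point.

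If (i) always occurs, all lines of $C$ meet segments of length at most $D$ that are arbitrarily far away. They are then parallel, contrary to hypothesis. So (ii) occurs. At its first occurrence replace $C'$ by the closure of one component $H_0$, and unfold the reflection in its segment. In suitable Cartesian coordinates this segment lies on the $x$-axis and ends at the origin, and $C'$ consists of the $x$-axis and lines
\[
y=m(x-a),\qquad m>0,\quad -D\le a\le0 .
\]
The slopes are small, so these lines meet further bodies only in $x>0$.

Continue the process, but now discard $H$ whenever (ii) occurs. The $x$-axis is never discarded, because no other line of $C'$ meets it in $x>0$. Follow one of the other lines. Whenever it is discarded, switch at its entry point to the surviving line through that point. This gives a broken line $y(x)>0$; in particular $C'$ remains a continuum. Since $y'\ge y/(x+D)$, we have $y\ge c(x+D)$ with $c>0$.

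Between two unfoldings, (ii) occurs at most once for each body. So there are infinitely many unfoldings. At each of them the broken line and the $x$-axis meet the same segment, whence $y\le D$. This is a contradiction.
\end{proof}

Now fix a transversal reflection at a curved point. Near it use the usual coordinates $(s,\varphi)$, arc length and angle, in which
\begin{equation}\label{eq:slope}
\frac{d\varphi}{ds}=\kappa+\frac{J'(0-)}{J(0)}\cos\varphi=-\kappa+\frac{J'(0+)}{J(0)}\cos\varphi .
\end{equation}
Take small concentric discs $U\Subset V_0\Subset V_1\Subset V_2$ about it, with $\kappa\ge\kappa_0>0$ on $V_2$. Let $\mu$ be the invariant area. Below, $\ep$ is sufficiently small, and $C,c$ are positive constants.

A Lipschitz graph $\varphi(s)$ is \emph{rising} if its slopes lie in $[\kappa_0,\sup_{V_2}\kappa+1/d_0]$, and \emph{falling} if their negatives do. It has \emph{size $\ep$ at $\sigma$} if it passes through $\sigma$ and is defined for $|s-s(\sigma)|\le\ep$.

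For $\sigma\in V_2$ let $\ell_j(\sigma)$ be the line of the $j$th leg, $j=\pm1,\pm2,\dots$. Let $k(j)$ be the number of reflections in $V_1$ between $\sigma$, inclusive, and that leg. A Lipschitz curve in $V_2\cap R_n$ is \emph{$n$-stable} if, for one orientation, its tangent fields satisfy $J\ge0\ge J'$ on the first $n$ legs. Such a curve is falling. The level curves of the direction of $\ell_{n+1}$ are $n$-stable, and so are those of the outgoing direction in $R^+$.

Put $\lambda=(1+2\kappa_0d_0)^{-1}$. On an $n$-stable curve, a reflection in $V_2$ at time $t>0$, before the $n$th leg, gives $J(t)\le\lambda J(t-d_0)$. Also $|J'|\le J/d_0$ at the start of each leg. So if an $n$-stable curve $W$ through $\sigma\in U$ lies over an $s$-interval of length at most $\ep$, then
\begin{equation}\label{eq:contr}
\operatorname{length}\ell_j(W)\le C\ep\lambda^{k(j)},\qquad 1\le j\le n .
\end{equation}
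Indeed, the bound $C\ep$ is immediate, and it shows that all of $W$ reflects in $V_2$ whenever $\sigma$ reflects in or very near $V_1$.

Call $\sigma\in U\cap\bigcap_nR_n$ \emph{$\ep$-bad} if, for some $n$, an $n$-stable curve starting at $\sigma$, over an interval of length at most $\ep$, tends to a point outside $R_n$. The admissible slopes of $n$-stable curves form an interval depending continuously on the point of $R_n$. This gives the following property.

\medskip\noindent(L)
\emph{Suppose $\sigma\in U\cap\bigcap_nR_n$ is not $\ep$-bad. A uniform limit of $n$-stable curves, over intervals of length at most $\ep$ and with initial points tending to $\sigma$, is $n$-stable, its endpoint included.}
\medskip

Time reversal defines \emph{$n$-unstable} curves and \emph{backward $\ep$-bad} points.

\begin{lemma}\label{lem:flux}
There is a finite measure $\nu^+$, carried by countably many falling curves, such that for every $E\subset U$ the $\ep$-bad points of $E$ have outer $\mu$-measure at most $\ep\,\nu^+(E^{C\ep})$. Here $E^r$ is the $r$-neighbourhood of $E$.
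\end{lemma}

\begin{proof}
A \emph{singular departure} is a pair $(B,\ell)$ in which the line $\ell$ leaves the body $B$ transversally at a non-exceptional point, and further on supports a body or contains an exceptional point. These pairs lie on finitely many graphs $p=h(\alpha)$, which we equip with the measure $d\alpha$. Send such a pair to its $i$th most recent reflection in $V_0$, whenever its past is regular up to that reflection. Let $\nu_i$ be the image measure. The masses of the $\nu_i$ are uniformly bounded. By \eqref{eq:J} and \eqref{eq:slope}, each $\nu_i$ is carried by countably many falling curves.

Let $\sigma\in E$ be $\ep$-bad, with curve $W$ ending at $\eta$. Let the $j$th leg be the first non-regular leg of $\eta$, and let $B$ be the body it leaves. Then $\ell_j(\eta)$ is a singular departure from $B$, on a graph $h$. With $k=k(j)$, the line $\ell_j(\sigma)=(\alpha,p)$ satisfies
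\begin{equation}\label{eq:p}
|p-h(\alpha)|\le C\ep\lambda^k .
\end{equation}
We next restrict $\alpha$.

Take $\ell_j(\eta)$ as the $x$-axis, with origin at the point of the leg whose distance from $B$ is $d_0/2$. Write the lines of $\ell_j(W)$ as $y=q+mx$. Choose the direction of the $y$-axis so that, moving from $\eta$ to $\sigma$, we have $dm\le0$ and $dq\ge d_0|dm|/4$. In particular the coordinates $(q_\sigma,m_\sigma)$ of $\ell_j(\sigma)$ satisfy $q_\sigma\ge d_0|m_\sigma|/4$.

A line $\zeta$ of the graph $h$ with slope $tm_\sigma$, $0\le t\le c$, meets the $x$-axis close to the body touched by $\eta$, hence at a point of $[0,2D]$. If $c$ is small, its coordinates satisfy $0\le q\le q_\sigma$ and $m_\sigma\le m\le0$. So $\zeta$ lies on a path $W'$ from $\ell_j(\eta)$ to $\ell_j(\sigma)$ along which $dq\ge0\ge dm$.

We claim that the past of $W'$ is regular back to the initial reflection, and stays within $C\ep$ of the past of $W$. Reverse time. Both families then have $J\ge0$ and $J'\ge0$. They start on the same arc and have the same two extreme half-lines. The half-lines of each family do not cross, and they fill the half-strip bounded by that arc and the extreme half-lines.

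Those of $W$ first meet $K$ transversally along an arc $I$ without exceptional points. Thus the part of the half-strip before $I$ is free, and the part just beyond $I$ is interior to a body. Hence the half-lines of $W'$ also first meet $K$ transversally on $I$. By \eqref{eq:J}, the reflected families are again as described. At every stage they have the same ranges of initial points and of directions. The claim follows by induction.

Let $A$ be the set of angles of those singular departures from $B$ on the graph $h$ whose $i$th most recent reflection in $V_0$ is defined and lies in $E^{C\ep}$ for some $i\le k$. Then $|A|\le\sum_{i\le k}\nu_i(E^{C\ep})$. By the claim, $A$ contains the angles of all the lines $\zeta$. So $\alpha$ lies either in $A$ or in an interval of which $A$ occupies a fixed proportion. By the Vitali covering lemma, such angles form a set of measure at most $C|A|$.

For fixed $k$, the point $\sigma$ is recovered from $(B,\ell_j(\sigma))$ as its $k$th most recent reflection in $V_1$. This map is injective and preserves area. By \eqref{eq:p}, the bad points with a given $k$ have outer measure at most $C\ep\lambda^k\sum_{i\le k}\nu_i(E^{C\ep})$. Take $\nu^+=C\sum_k\lambda^k\sum_{i\le k}\nu_i$.
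\end{proof}

Time reversal gives a measure $\nu^-$, carried by countably many rising curves, for the backward bad points. The next lemma takes the place of the assertion that almost every trajectory escapes, which we neither assume nor prove.

\begin{lemma}\label{lem:lit}
There is a measurable set $P$, with $U\cap R^+\subset P\subset U$, such that the following hold for almost every $\sigma\in U$.

{\rm(a)} If $\sigma\in P$ is not $\ep$-bad, then $R^+$ contains falling curves of size $\ep$ at points arbitrarily close to $\sigma$.

{\rm(b)} If $\sigma\notin P$ is not backward $\ep$-bad, then some rising curve of size $\ep$ at $\sigma$ is disjoint from $R^+$.
\end{lemma}

\begin{proof}
Almost every $\sigma\in V_1\setminus R^+$ has only regular legs and returns to $V_1$ infinitely often in both directions. For fixed $k$, the points having a leg with $k(j)=k$ within $\lambda^{k/2}$ of $\cS$ have measure $O(\lambda^{k/2})$, by the injectivity used above. The Borel--Cantelli lemma gives, for almost every such $\sigma$,
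\begin{equation}\label{eq:clear}
\lambda^{-k(j)}\dist(\ell_j(\sigma),\cS)\to\infty\qquad(j\to\pm\infty).
\end{equation}

Fix a small $\ep_1>0$. For rational $r>0$, let $P_r$ consist of those $\sigma\in V_1$ with infinite regular past for which there is a point $\zeta$ with the following properties. The $r$-neighbourhood of $\zeta$ lies in $R^+$. The past of $\zeta$ is regular and meets the same bodies as that of $\sigma$. Finally,
\begin{equation}\label{eq:shadow}
\dist(\ell_j(\zeta),\ell_j(\sigma))\le\min\{\ep_1\lambda^{k(j)},\ \tfrac12\dist(\ell_j(\sigma),\cS)\}\qquad(j<0).
\end{equation}
The set $P_r$ is the projection of a Borel set, so it is measurable. Let $P$ consist of the points of $U$ that lie in $R^+$ or whose orbit meets some $P_r$.

(b) For each $n$, the level curve of the direction of $\ell_{-n-1}$ has size $\ep$ at $\sigma$. By (L), a limit $W$ of these curves is $n$-unstable for every $n$. Suppose $\zeta\in W\cap R^+$. By \eqref{eq:contr} and \eqref{eq:clear}, the pair $T^{-n}\sigma$, $T^{-n}\zeta$ satisfies \eqref{eq:shadow} at all sufficiently remote past returns to $V_1$. Then $\sigma\in P$, a contradiction.

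(a) If $\sigma\in R^+$, use the level curve of the outgoing direction. Otherwise, by Poincar\'e recurrence, we may assume $T^n\sigma\in P_r$ for one $r$ and infinitely many $n>0$. Pull back the corresponding points $\zeta$ by $T^n$. This gives points $\zeta_n\in R^+$ tending to $\sigma$.

Suppose that, for infinitely many of these $n$, the level curve of the outgoing direction through $\zeta_n$ ends before attaining size $\ep$. Let the $j$th leg be the first non-regular leg of its endpoint. For large $n$ we have $j\le n$, since otherwise \eqref{eq:contr} would put the $n$th image of the endpoint within $r$ of $T^n\zeta_n$, hence in $R^+$. Now \eqref{eq:contr} and \eqref{eq:shadow} give
\[
\tfrac12\dist(\ell_j(\sigma),\cS)\le C\ep\lambda^{k(j)} .
\]
By \eqref{eq:clear}, $j$ is bounded independently of $n$. A limit of these curves then contradicts (L).
\end{proof}

\begin{lemma}\label{lem:local}
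Suppose $U$ meets $R^+\cup R^-$. Then every increasing arc in $U$ meets $R^+$, and every continuum in $U$ meets $R^+\cup R^-$.
\end{lemma}

\begin{proof}
Write $B(x,r)$ for a disc and $\cH^1$ for one-dimensional Hausdorff measure. If a finite measure $\nu$ vanishes on a Borel set $A$, then $\nu(B(x,r))=o(r)$ at $\cH^1$-almost every $x\in A$ \cite[Theorem 6.9]{Ma}. Apply this to $\nu^\pm$, and to their restrictions to the complement of each carrying curve. A rising and a falling curve meet at most once. So at $\cH^1$-almost every $x\in U$, either
\begin{equation}\label{eq:typ}
\nu^-(B(x,r))=o(r),\qquad \nu^+(B(x,r)\setminus\gamma)=o(r)
\end{equation}
for some falling curve $\gamma$ through $x$, or the same holds with the signs exchanged and $\gamma$ rising. The arguments below are symmetric in these two cases, so we treat \eqref{eq:typ}.

Fix $M,\delta>0$. By Lemma \ref{lem:flux}, apart from a set of measure $o(r^2)$, no point of $B(x,Mr)$ is backward $Mr$-bad, and none at distance at least $\delta r$ from $\gamma$ is $c\delta r$-bad.

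\emph{Step 1: $P$ has full measure in $U$.} It has positive measure by Proposition \ref{prop:basic}(a). We use Federer's criterion \cite[4.5.6, 4.5.11]{F}: a measurable subset of a disc that has density $0$ or $1$ at $\cH^1$-almost every point is null or has full measure.

If the assertion fails, there are therefore a point $x$ as above and radii $r_i\to0$ for which the proportion of $P$ in $B(x,r_i)$ stays away from $0$ and $1$. Magnify by $1/r_i$ about $x$. Along a subsequence, the indicator of $P$ converges weakly to a function $f$, and $\gamma$ converges to a falling graph $\gamma_\infty$. The function $f$ is neither identically $0$ nor identically $1$.

The supports of $f$ and $1-f$ cannot meet outside $\gamma_\infty$. Near a common point, Lemma \ref{lem:lit} would give a falling curve in $R^+$ and a rising curve disjoint from $R^+$, both of fixed magnified size, and these would cross. Hence $f=0$ on one side of $\gamma_\infty$ and $f=1$ on the other.

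On the first side there are rising curves disjoint from $R^+$ of arbitrarily large magnified size. They extend into the second side, where they cross falling curves contained in $R^+$. This contradiction proves Step 1.

By time reversal, $R^-$ likewise contains rising curves of size $\ep$ near almost every point that is not backward $\ep$-bad.

\emph{Step 2: increasing arcs.} An increasing arc meets each falling curve at most once. So it has an interior point $x$ with $\nu^+(B(x,r))=o(r)$. Then $R^+$ contains falling curves of size $r$ at points within $o(r)$ of $x$. For small $r$ they cross the arc.

\emph{Step 3: continua.} Let $Y\subset U$ be a continuum disjoint from $R^+\cup R^-$. Since $\cH^1(Y)>0$, it contains a point $x$ as in \eqref{eq:typ}. For small $r$, a subcontinuum of $Y\cap\overline{B(x,r)}$ joins $x$ to a point $x'$ with $|x'-x|=r$. This subcontinuum lies between two long rising curves in $R^-$ that pass above and below $x$ at distance $o(r)$. Hence $\dist(x',\gamma)\ge cr$.

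There are therefore two falling curves in $R^+$ and two rising curves in $R^-$, of size comparable to $r$, passing above and below $x'$ at distance $o(r)$. They enclose $x'$ in a region of diameter $o(r)$. This separates $x'$ from $x$ in $Y$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
We first show that $R^+$ is dense. Let $\cU$ be the interior of its closure, over $G=\R^2\setminus K$. Suppose $\partial\cU$ contains a non-horizontal continuum in some section. Apply Lemma \ref{lem:flat} to it or, if it contains a converging arc, to that arc with time reversed. We obtain a point of $\partial\cU$ that lies in $R^+\cup R^-$ or is joined by regular legs to a curved point. By Proposition \ref{prop:basic}(a) and Lemma \ref{lem:local}, near such a point $R^+$ is either dense or empty. This is a contradiction, so $R^+$ is dense by Lemma \ref{lem:top}(b).

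Thus Lemma \ref{lem:local} applies near every transversal reflection at a curved point. By Lemma \ref{lem:flat}, a diverging arc either meets $R^+$ or has a subarc carried by regular legs into such a disc $U$. The image is increasing by \eqref{eq:J} and \eqref{eq:slope}, so it meets $R^+$. With time reversal, this proves (a).

If the continuum in (b) contains a converging arc, use (a). Otherwise use Lemma \ref{lem:flat} and the last assertion of Lemma \ref{lem:local}.
\end{proof}

\section{Appendix}

It remains to prove Proposition \ref{prop:uc}. We start with a regularity lemma.

\begin{lemma}\label{lem:reg}
On a plane domain let $x_1,\dots,x_q$ be $C^1$ functions with non-zero, pairwise independent differentials, and let $w$ be a vector-valued $C^1$ function. Suppose continuous functions $g_j$ satisfy
\[
Q\big(w,g_1(x_1),\dots,g_q(x_q)\big)=0,
\]
where $Q$ is smooth and $\partial Q/\partial g_j\ne0$ for all $j$. Then the $g_j$ are locally $C^\beta$ for every $\beta<1$. If in addition $w$ and the $x_j$ are locally $C^{1,\beta}$ for every $\beta<1$, then the $g_j$ are $C^1$.
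\end{lemma}

\begin{proof}
All estimates are locally uniform in a base point $u_0$. Let $\omega(r)$ be $r$ plus the largest oscillation of the $g_j(x_j)$ on $B(u_0,r)$. For $|v|\le1$ put
\[
X_j(v)=\frac{x_j(u_0+rv)-x_j(u_0)}r,\qquad G_j(X)=g_j(x_j(u_0)+rX)-g_j(x_j(u_0)).
\]
There is $\eta=\eta(r)\to0$ such that each $X_j$ is within $O(\eta)$ of a linear form in $C^1$, and
\[
\sum_j a_jG_j(X_j(v))=r\,l(v)+O(\eta\omega).
\]
Here $a_j\ne0$, and $l$ is a linear form with bounded coefficients.

Use as coordinates $X=X_1$ and a complementary linear form $Y$. For $j\ge2$ we have $X_j=c_jX+d_jY+O(\eta)$ in $C^1$, with $d_j\ne0$. Integrate the last equation against a fixed smooth function $\chi(Y)$ with small support and integral one. The substitution $Z=X_j$ gives
\[
\int G_j(X_j)\chi(Y)\,dY=\int G_j(Z)\,\chi\Big(\frac{Z-c_jX}{d_j}\Big)\frac{dZ}{|d_j|}+O(\eta\omega).
\]
Hence, for $|X|\le c$,
\begin{equation}\label{eq:approx}
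G_1=H+O(\eta\omega),\qquad |H'|+|H''|\le C\omega .
\end{equation}
The same holds for every $G_j$. Therefore $\omega(\tau r)\le C(\tau+\eta(r))\omega(r)$ for small $\tau$. Choose $\tau$ with $2C\tau\le\tau^\beta$ and iterate, to obtain $\omega(r)=O(r^\beta)$.

Under the additional hypothesis we may take $\eta=O(r^\beta)$. By \eqref{eq:approx}, second differences of $g_j$ with step $h=r^{3/2}$ are $O(r^{1+\beta}+r^{2\beta})=O(h^{4\beta/3})$. For $\beta>3/4$ the exponent exceeds one, which implies $g_j\in C^1$.
\end{proof}

In what follows all arcs are short, and each line considered meets the relevant arc once and transversally.

\begin{lemma}\label{lem:image}
On an open set of lines, let $\Psi$ be a composition of analytic area-preserving diffeomorphisms and of reflections in $C^2$ arcs $\Gamma_1,\dots,\Gamma_q$. Let these lines cross a $C^2$ arc $a(s)$, and suppose that $\Psi$ maps the lines through $a(s)$ to lines through a point $b(s)$. Assume that $s$ and the coordinates $x_1,\dots,x_q$ of the reflection points have pairwise independent differentials.

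{\rm(a)} If $q\ge1$, the part of each $\Gamma_j$ met by the lines contains an analytic subarc.

{\rm(b)} If $q=0$, then either $a$ has an analytic subarc, or on some open set $\Psi$ is induced by an isometry of the plane taking $a(s)$ to $b(s)$.
\end{lemma}

\begin{proof}
Let $\ell(z,\theta)$ be the line through $z$ with direction angle $\theta$. Working locally, fix two nearby angles $\theta_1,\theta_2$. Let $\tilde b(z)$ be the intersection of $\Psi\ell(z,\theta_1)$ and $\Psi\ell(z,\theta_2)$. Let $\Delta(z,\theta)$ be the signed distance from $\tilde b(z)$ to $\Psi\ell(z,\theta)$. Then $b(s)=\tilde b(a(s))$, and
\[
E(s,\theta):=\Delta(a(s),\theta)=0 .
\]
We use $(s,\theta)$ as coordinates on the set of lines.

(a) Write $\Gamma_j$ as the graph of a function $f_j(x_j)$. Suppose that all $f_j$ are $C^k$, with $k\ge2$. Implicit differentiation expresses $\partial_\theta^{k-1}E$ as an analytic function of $\theta$, $a(s)$, $b(s)$, the $x_j$, and the derivatives $f_j^{(i)}(x_j)$ with $i\le k$. Its partial derivative with respect to $f_j^{(k)}$ is
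\[
A_j\,(\partial_\theta x_j)^{k-1},
\]
where $A_j$ is the rate of change of $E$ when the slope of $\Gamma_j$ is varied, with the reflection point and $b(s)$ held fixed.

Both factors are non-zero because $dx_j$ and $ds$ are independent. For $A_j$, note that varying the slope rotates the reflected line about the reflection point. This is a variation in $\ker dx_j$, whereas the variations that keep the final line through $b(s)$ form $\ker ds$.

Apply Lemma \ref{lem:reg} with $g_j=f_j^{(k)}$, collecting the other arguments in $w$. Its first part shows that the arcs are $C^{k,\beta}$. The successive lines, the $x_j$ and $b$ are then $C^{1,\beta}$, and its second part gives $f_j\in C^{k+1}$. By induction the arcs, and hence $\Psi$ and $\Delta$, are $C^\infty$.

The arc $a$ need not be smooth, and we deal with this next. Suppose some $z$-derivative of $\Delta$ is non-zero at some point $(a(s),\theta)$, and take one of least order. A derivative of one order less vanishes along $a$ and has non-zero gradient at that point. So $a$ is smooth near some $a(s_0)$. If there is no such derivative, replace $a$ by its tangent line at any point $a(s_0)$. In both cases we now have smooth $a$ and $b=\tilde b\circ a$, and $E$ vanishes to infinite order along $s=s_0$.

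Fix $N\ge q+2$ and consider the $q$ equations
\[
\partial_s^{\,i}\partial_\theta^{\,N-1-i}E(s_0,\theta)=0,\qquad 0\le i<q .
\]
They are analytic in $\theta$, the $x_j$ and the $N$-jets of the $f_j$. The derivatives of $a$ and $b$ at $s_0$ enter as constants. The Jacobian with respect to the $f_j^{(N)}$ has entries
\[
A_j(\partial_sx_j)^i(\partial_\theta x_j)^{N-1-i}.
\]
Up to non-zero factors in its columns, this is the Vandermonde matrix of the distinct numbers $\partial_sx_j/\partial_\theta x_j$. So the equations can be solved analytically for the $f_j^{(N)}$.

Along $s=s_0$, the vector $\big(x_j,f_j(x_j),\dots,f_j^{(N-1)}(x_j)\big)_{j\le q}$ therefore satisfies an analytic ordinary differential equation in $\theta$, and is analytic. Since $\partial_\theta x_j\ne0$, each $f_j$ is analytic on an interval.

(b) Here $\Delta$ is analytic. If $\Delta\not\equiv0$, the argument with a derivative of least order gives an analytic subarc of $a$.

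If $\Delta\equiv0$, then $\Psi$ sends the line through $z$ with direction $v$ to a line through $\tilde b(z)$, with direction $v'$ say. Since $\Psi$ preserves area, the form $\la v',d\tilde b\ra-\la v,dz\ra$ is closed. It has no $d\theta$ component, so $(D\tilde b)^Tv'-v$ is independent of $\theta$. The image of the unit circle under $(D\tilde b)^T$ is thus an ellipse, centred at $0$, that contains an arc of a circle of radius one. Hence $D\tilde b$ is orthogonal and $v'=D\tilde b\,v$. So $\tilde b$ is an isometry inducing $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uc}]
Put $F=V\cap\partial O$. Near a point of $F$, identify vectors with lines and write
\[
e_K^+=\rho_n\cdots\rho_1,\qquad e_L^+=\rho'_m\cdots\rho'_1,
\]
where $\rho_i,\rho'_j$ are reflections in arcs $\gamma_i\subset\partial K$ and $\gamma'_j\subset\partial L$. Let $s_i,s'_j$ be the coordinates of the reflection points. By \eqref{eq:J}, their level curves are converging, the $ds_i$ are pairwise independent, and so are the $ds'_j$.

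If one of these functions has nowhere dense image on a non-empty relatively open subset of $F$, then it is constant on each continuum in that subset, and we are done. Suppose this never happens. Then, by moving the base point within $F$ and shrinking $V$ about it, we can make any one of the functions avoid any given closed nowhere dense set. Apply this to the boundaries of the open sets where the arcs are analytic. We may thus assume that each arc is either analytic or has no analytic subarc.

Consider the area-preserving maps
\[
\Phi_{ij}=(\rho'_j\cdots\rho'_1)(\rho_i\cdots\rho_1)^{-1},\qquad \Phi_{00}=\mathrm{id}.
\]
Suppose $\Phi_{ij}$ is analytic and $(i,j)\ne(n,m)$. We show that $i+j$ can be increased, possibly after another move of the base point. This is clear if $\gamma_{i+1}$ or $\gamma'_{j+1}$ exists and is analytic. Assume that neither is the case.

We claim that both arcs exist, and that every non-empty open subset of $O$ has an open subset on which $\Phi_{ij}$ is induced by an isometry carrying the reflection points on $\gamma_{i+1}$ to those on $\gamma'_{j+1}$.

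On $O$ the outgoing lines coincide. Place a straight segment across them, beyond all reflections, and denote the coordinate on it by both $s_{n+1}$ and $s'_{m+1}$. Its differential is independent of each $ds_k$ with $k\le n$ and each $ds'_l$ with $l\le m$. Shrink the open set so that each $ds_k\wedge ds'_l$ vanishes either identically or nowhere. Among the pairs with $k>i$, $l>j$ for which it vanishes, choose one with $k+l$ least. There is such a pair, namely $(n+1,m+1)$.

Locally $s'_l$ is a function of $s_k$. So the map
\[
\Psi=(\rho'_{l-1}\cdots\rho'_{j+1})\,\Phi_{ij}\,(\rho_{k-1}\cdots\rho_{i+1})^{-1}
\]
sends the lines through the point with coordinate $s_k$ to lines through one point. By minimality, the independence hypothesis of Lemma \ref{lem:image} holds. If $(k,l)\ne(i+1,j+1)$, part (a) of that lemma gives an analytic subarc of $\gamma_{i+1}$ or $\gamma'_{j+1}$, which is excluded. So $(k,l)=(i+1,j+1)$. The added segment pairs only with itself, so both arcs exist. Part (b) now proves the claim.

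By analytic continuation, $\Phi_{ij}$ is induced by one isometry $g$ throughout a connected neighbourhood of the base point. Let $Z$ be the closed set of parameters of the points of $\gamma_{i+1}$ that $g$ maps into $\gamma'_{j+1}$. Move the base point within $F$ so that $s_{i+1}\notin\partial Z$. Since $O$ accumulates at the base point, the claim shows that $s_{i+1}$ is then interior to $Z$. Thus $g$ maps one arc onto the other near the reflection point, and
\[
\Phi_{i+1,j+1}=\rho'_{j+1}\,g\,\rho_{i+1}^{-1}=g
\]
is analytic.

After finitely many steps, $\Phi_{nm}=e_L^+(e_K^+)^{-1}$ is analytic near the outgoing line of some point of $F$. It is the identity on $e_K^+(O)$, and hence on a full neighbourhood of that line. The point therefore lies in $O$, a contradiction.
\end{proof}

\end{document}
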